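\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage[shortlabels]{enumitem}
\usepackage{booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\Ot}{\widetilde O}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\bd}{\partial}
\newcommand{\touring}{\textsc{Orthogonal Polygon Touring}}
\newcommand{\mwt}{\textsc{Minimum-Weight Triangle}}

\title{Touring Step-Disjoint Orthogonal Polygons in $\Ot(n^{3/2})$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

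\begin{document}
\maketitle

\begin{abstract}
Given orthogonal polygons $P_1,\dots,P_k$ with $n$ vertices in total, the touring problem asks for a curve of minimum Manhattan length that meets the polygons in this order. Casel, Kisfaludi-Bak, Kleist, Lamme, Oh and Wang (ICALP 2026) solved it in $\Ot(n^{2-1/48})$ time when consecutive polygons are disjoint. Under the same assumption we prove the following:
\begin{itemize}
\item the problem can be solved deterministically in $\Ot(n^{3/2})$ time;
\item the same algorithm takes $\Ot(nk)$ time, and $\Ot(n)$ time if every polygon has constant size;
\item an $O(n^c)$ algorithm would find a minimum-weight triangle in an $N$-node graph in $O(N^{2c})$ time, so any exponent below $3/2$ yields a truly subcubic algorithm for that problem.
\end{itemize}
The algorithm combines a sliding argument for shortest tours with Monge matrix searching and distance labels in a changing planar graph.
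\end{abstract}

\section{Introduction}

A geometric shortest path problem can become much harder when the path has to pass through prescribed regions. We consider the version in which the order of the regions is given. A \emph{tour} of polygons $P_1,\dots,P_k\subset\mathbb R^2$ is a curve that passes through points $p_1\in P_1,\dots,p_k\in P_k$ in this order. In \touring\ all edges are horizontal or vertical, the polygons have $n$ vertices in total, and we look for a shortest tour in the $L_1$ metric. The sequence is \emph{step-disjoint} if $P_i\cap P_{i+1}=\emptyset$ for all $i<k$.

Touring problems go back to Dror, Efrat, Lubiw and Mitchell~\cite{DELM03}. For the Euclidean metric they gave an $\Ot(nk)$ algorithm for disjoint convex polygons and proved NP-hardness for non-convex ones. Casel, Kisfaludi-Bak, Kleist, Lamme, Oh and Wang~\cite{CKKLOW26} studied the orthogonal problem. They solve arbitrary instances in $O(n^2\log^2 n)$ or $\Ot(n^{3/2}k^2)$ time, and step-disjoint ortho-convex instances in $O(n\log n)$ time. Their main theorem is an $\Ot(n^{2-1/48})$ algorithm for all step-disjoint instances, which to our knowledge is the fastest known. They also ask for an $\Ot(nk)$ algorithm and for a super-linear conditional lower bound in the plane. We address both points for step-disjoint inputs.

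\begin{question}\label{q:upper}
How far below $n^2$ can step-disjoint orthogonal polygons be toured? Is $\Ot(nk)$ time enough?
\end{question}

\begin{question}\label{q:lower}
Is there an obstacle to touring them in near-linear time?
\end{question}

\subsection{Our contribution}

Let $h$ be the smallest positive integer such that at most $h$ of the polygons have more than $h$ vertices. If $\Delta$ is the largest number of vertices of one polygon, then
\[ h\le\min\{\lceil\sqrt n\,\rceil,\ k,\ \Delta\}. \]
Our answer to Question~\ref{q:upper} is a single algorithm whose running time is governed by $h$. Table~\ref{tab:overview} compares it with the earlier bounds.

\begin{restatable}[Main theorem]{theorem}{mainthm}\label{thm:main}
\touring\ for step-disjoint polygons can be solved deterministically in $O(nh\log^5 n)$ time. In particular, it can be solved in $O(n^{3/2}\log^5 n)$ time.
\end{restatable}

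\begin{table}[ht]
\centering
\caption{Running times for step-disjoint orthogonal polygons.}\label{tab:overview}
\begin{tabular}{lcc}
\toprule
setting & stated in~\cite{CKKLOW26} & Theorem~\ref{thm:main}\\
\midrule
in terms of $n$ & $\Ot(n^{2-1/48})$ & $\Ot(n^{3/2})$\\
in terms of $n$ and $k$ & $\Ot(n^{3/2}k^2)$ & $\Ot(nk)$\\
polygons of constant size & $\Ot(n^{2-1/48})$ & $\Ot(n)$\\
\bottomrule
\end{tabular}
\end{table}

The polygons may have holes and several components, and we do not assume general position. Consecutive polygons may even touch, as long as their interiors are disjoint.

A shortest tour can be cut at polygon vertices into \emph{legs}, each of which meets the intermediate polygons on one horizontal or one vertical line. Casel et al.\ model the legs on a horizontal line by a layered planar graph that changes little when the line is swept, and they maintain it with the oracle of Charalampopoulos and Karczmarz~\cite{CK22}. We keep this model. The difficulty is that quadratically many pairs of vertices may be joined by a leg.

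Our starting point is that a leg from $p$ to $q$ can be placed on \emph{every} line between $p$ and $q$. This lets us use the median lines that Clarkson, Kapoor and Vaidya~\cite{CKV87} introduced for $L_1$ paths among obstacles, so each vertex is attached to only $O(\log n)$ lines. We then show that the planar graph has a recursive decomposition with separators of size $O(h)$. For each vertex and each of its lines we compute the distances to the separators above it in the decomposition, that is, a distance label in the sense of Gavoille, Peleg, P\'erennes and Raz~\cite{GPPR04}. Together the labels form an explicit graph with $\Ot(nh)$ arcs, and one run of Dijkstra's algorithm finds the tour.

To compute the labels while the line moves, we use the Monge structure of planar distances, following Fakcharoenphol and Rao~\cite{FR06}, and the offline technique of Das, Probst Gutenberg and Wulff-Nilsen~\cite{DPW22}. The latter authors showed that a weight decrease changes each row of a boundary distance matrix in $O(1)$ intervals, which can be stored implicitly. Sections~\ref{sec:labels} and~\ref{sec:open} adapt their data structure to our decomposition. We include full proofs because we need the bound $\Ot(h)$ in place of $\Ot(\sqrt n)$. We locate the intervals by matrix searching, where they compare shortest paths.

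For Question~\ref{q:lower} we turn to \mwt: given $w_1,w_2,w_3\colon[N]^2\to\{0,\dots,U\}$, compute the minimum of $w_1(a,c)+w_2(b,c)+w_3(a,b)$ over all $a,b,c\in[N]$.

\begin{restatable}{theorem}{lowerthm}\label{thm:lower}
For every $q\in[N]$, \mwt\ reduces in $O(N^3/q)$ time to one step-disjoint instance of \touring\ with $k=4q+5$ simple polygons, $n=O(N^3/q)$ vertices, and integer coordinates bounded by a polynomial in $N$ and $U$.
\end{restatable}

The reduction is a geometric realization of the two-grid construction of Abboud and Dahlgaard~\cite{AD16}, which builds on~\cite{GPPR04}. With $q=N$, it turns an $O(n^c)$ touring algorithm into an $O(N^{2c})$ algorithm for \mwt. Hence touring has no $n^{1+o(1)}$ algorithm unless \mwt\ has an $N^{2+o(1)}$ algorithm. Moreover, $nk=O(N^3)$ for every $q$, so a polynomial improvement of either $\Ot(n^{3/2})$ or $\Ot(nk)$ gives a truly subcubic algorithm for \mwt, and thus for all-pairs shortest paths (APSP)~\cite{VW18}.

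This does not show that the exponent $3/2$ is optimal. Alman and Vassilevska Williams~\cite{AV26} recently refuted the APSP hypothesis with an algebraic $O(N^{2.9995})$ algorithm; see also~\cite{SY26}. Theorem~\ref{thm:main} is tight, up to subpolynomial factors, for ``combinatorial'' algorithms if the combinatorial version of that hypothesis holds (see~\cite{FPS26}). We leave two problems open.

\begin{question}
Can algebraic methods bring the exponent below $3/2$? Is there a truly subquadratic algorithm when consecutive polygons may overlap?
\end{question}

\paragraph*{Organization}
Section~\ref{sec:prelim} describes the structure of shortest tours and collects our tools. Section~\ref{sec:algo} proves Theorem~\ref{thm:main}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\section{Fundamental concepts}\label{sec:prelim}

Let $[N]:=\{1,\dots,N\}$, and let $\dist$ be the $L_1$ distance. We work on the real RAM. An \emph{orthogonal polygon} is a non-empty compact set that is the closure of its interior and is bounded by finitely many horizontal and vertical segments. Its \emph{vertices} are the boundary points near which it does not look like a half-plane. They cut the boundary into \emph{edges}. We write $x(p),y(p)$ for the coordinates of a point, and $x(P)$ for the set of $x$-coordinates of the vertices of $P$. A point that is a vertex of several polygons counts as a separate vertex for each.

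We assume that $k\ge2$ and that $P_i$ and $P_{i+1}$ have disjoint interiors for all $i<k$. We identify a tour with its points $p_1,\dots,p_k$, so its length is $\sum_{i<k}\dist(p_i,p_{i+1})$. The minimum length is denoted by $\OPT$.

The first lemma sharpens the structure lemma of~\cite{CKKLOW26}. Its point is that the edges of a leg reach the lines through \emph{both} ends of the leg.

\begin{lemma}\label{lem:legs}
There is a shortest tour $p_1,\dots,p_k$ for which $I:=\{i: p_i\text{ is a vertex of }P_i\}$ is non-empty, and any two consecutive elements $i<j$ of $I\cup\{0,k+1\}$ satisfy one of the following.
\begin{enumerate}
\item[\textup{(H)}] For all $i<l<j$, the point $p_l$ lies on a vertical edge of $P_l$ that meets the horizontal line through $p_i$ (if $i\ge1$) and the horizontal line through $p_j$ (if $j\le k$).
\item[\textup{(V)}] The same holds with ``vertical'' and ``horizontal'' exchanged.
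\end{enumerate}
\end{lemma}

\begin{proof}
Let $q\in\{p_{l-1},p_{l+1}\}$ be a neighbor of $p_l$. Every point $p'$ in the bounding box of $p_l$ and $q$ satisfies $\dist(q,p')+\dist(p',p_l)=\dist(q,p_l)$. By the triangle inequality, replacing $p_l$ with $p'$ does not lengthen the tour. Since $q$ is not interior to $P_l$, we can in this way move every $p_l$ to $\bd P_l$. Among the shortest tours with $p_l\in\bd P_l$ for all $l$, choose one that maximizes $|I|$.

For $l\notin I$, the point $p_l$ lies in the relative interior of an edge $e_l$. To \emph{slide} $p_l$ towards a neighbor $q$ means to move it along $e_l$ towards the orthogonal projection of $q$ on the line through $e_l$. This does not lengthen the tour, so by the maximality of $|I|$ the point never reaches an endpoint of $e_l$. Thus it arrives at the projection, and we obtain a shortest tour with the same set $I$ and the same edges.

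Suppose that $l,l+1\notin I$ and that $e_l$ and $e_{l+1}$ are perpendicular. Slide $p_l$ towards $p_{l+1}$, and then $p_{l+1}$ towards $p_l$. The two points now coincide. Near this point $P_l$ and $P_{l+1}$ are half-planes with perpendicular boundaries, so their interiors intersect, a contradiction.

Hence, for consecutive $i<j$ in $I\cup\{0,k+1\}$, the edges $e_{i+1},\dots,e_{j-1}$ are parallel, say vertical. If $i\ge1$, slide $p_{i+1},\dots,p_{j-1}$ in this order, each towards its predecessor. All of them arrive at height $y(p_i)$, so every $e_l$ meets the horizontal line through $p_i$. If $j\le k$, the same argument applies from the other end. This proves (H).

Finally, suppose that $I=\emptyset$. All edges are parallel, say vertical, and we can slide all points to height $y(p_1)$. Translating the whole tour upwards until some point reaches a vertex contradicts the maximality of $|I|$.
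\end{proof}

Next we choose the lines, as in~\cite{CKV87}. Let $Y$ be the set of $y$-coordinates of all vertices, stored in a balanced binary search tree. For a vertex $p$, let $Y(p)$ consist of the values on the path from the root to $y(p)$, both ends included. Taking the lowest common ancestor gives the following.

\begin{observation}\label{obs:lines}
Every vertex $p$ has $|Y(p)|=O(\log n)$. For any two vertices $p,q$, some $y\in Y(p)\cap Y(q)$ satisfies $|y(p)-y|+|y-y(q)|=|y(p)-y(q)|$.
\end{observation}

A real matrix $D$ is \emph{Monge} if $D(a,b)+D(a',b')\le D(a,b')+D(a',b)$ for all rows $a<a'$ and columns $b<b'$. The property survives transposing, deleting rows or columns, and adding a constant to a row or a column. It also survives negating the matrix and reversing its columns. The SMAWK algorithm therefore gives the following.

\begin{theorem}[\cite{AKMSW87}]\label{thm:smawk}
A minimum and a maximum of every row and every column of an $r\times c$ Monge matrix can be found with $O(r+c)$ reads of entries and $O(r+c)$ further time.
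\end{theorem}

\section{Touring step-disjoint orthogonal polygons}\label{sec:algo}

We develop the algorithm for legs of type (H); type (V) is handled by exchanging the coordinates. Section~\ref{sec:tiles} defines a planar graph for these legs and decomposes it. Sections~\ref{sec:labels} and~\ref{sec:open} compute distances in this graph while its weights change, and Section~\ref{sec:wrap} assembles the tour.

\subsection{Decomposition into tiles}\label{sec:tiles}

Let $W$ be $1$ plus $k$ times the $L_1$ diameter of the bounding box of the input, so that $W>\OPT$. In an auxiliary plane, draw horizontal lines numbered $0,\dots,k$ from top to bottom, called \emph{rails}. Being on rail $i$ will mean that $P_1,\dots,P_i$ have been visited. For every $i\in[k]$ and $x\in x(P_i)$, draw an arc from the node $(x,i-1)$ to the node $(x,i)$. These arcs are the \emph{gates} of \emph{row} $i$. A gate is either \emph{open}, with weight $0$, or \emph{closed}, with weight $W$.

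\paragraph{Bands}
Split $[k]$ into groups of $h+1$ consecutive indices, ignoring an incomplete last group. By the definition of $h$, every group contains an index $i$ such that $P_i$ has at most $h$ vertices. Choose one such index per group and call its row a \emph{cut row}. A cut row has at most $h$ gates. The cut rows split the rails into $O(1+k/h)$ \emph{bands} of at most $2h+1$ rails each. A gate belongs to the band that contains its tail.

\paragraph{Walls}
In each band we place vertical \emph{walls}, at $x$-coordinates not used by any gate. A wall has a node on every rail of the band, and a downward arc of weight $W$ between consecutive ones. The two outermost walls are at the same $x$-coordinates in all bands and enclose all gates. At most $2h+1$ gates of a band share an $x$-coordinate. A left-to-right scan can therefore place the other walls so that every gap between consecutive walls contains at most $3h$ gates of the band, and every gap but the last contains at least $h$.

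Finally, join consecutive nodes $(x,i)$ and $(x',i)$ on each rail by arcs in both directions. Their weight is $|x-x'|$ if $0<i<k$, and $0$ if $i\in\{0,k\}$. The resulting plane digraph $G$ is the \emph{ladder}.

\paragraph{Tiles and pieces}
A \emph{tile} is the subgraph formed by two consecutive walls of a band, together with the rail arcs and gates of that band between them. Every arc lies in some tile, and every gate lies in exactly one. There are $O(n/h)$ tiles. Each has $O(h)$ nodes and arcs, since its nodes are wall nodes, ends of its own gates, or heads of gates of the preceding cut row. In particular, $G$ has size $O(n)$, and it can be built in $O(n\log n)$ time.

Take a balanced binary tree over the bands, and replace each leaf by a balanced binary tree over the tiles of that band. This tree has depth $O(\log n)$ and $O(n/h)$ nodes. Each node represents a \emph{piece}, the union of the tiles below it. So a piece consists of consecutive tiles of one band, or of consecutive whole bands. We count a tile among its own ancestors.

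Let $d_A$ denote distance within a piece $A$. The \emph{boundary} $\bd A$ is the set of nodes of $A$ that also lie in a tile not below $A$. If $A$ has children $A',A''$, put $S(A):=\bd A'\cup\bd A''$. If $A$ is a tile, let $S(A)$ be the set of all its nodes. In both cases $\bd A\subseteq S(A)$.

If a cut row follows the last band of $A$, then the heads of its gates in $A$ lie on a rail that has no arcs in $A$. We call these nodes \emph{dangling}. On every other rail, the nodes of $A$ form a bidirected path in $A$.

\begin{lemma}\label{lem:pieces}
Every piece $A$ has the following properties.
\begin{enumerate}[(i)]
\item $|S(A)|=O(h)$, and $A$ is drawn in a rectangle whose sides contain $\bd A$.
\item If $a,b$ are nodes of $A$ and $a$ lies on an earlier rail than $b$, then $d_A(a,b)<\infty$.
\item If $A$ has a child $A'$, then the nodes of $S(A)$ in $A'$ are exactly those of $\bd A'$. Every node of $A$ outside $S(A)$ lies in only one child. Hence a path in $A$ whose inner nodes avoid $S(A)$ lies in one child.
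\end{enumerate}
\end{lemma}

\begin{proof}
A boundary node is a head of the preceding cut row, or is dangling, or lies on the leftmost or rightmost wall of a piece within a single band. These are at most $2h+2(2h+1)$ nodes, and they lie on the top, bottom, left or right side of the bounding rectangle. This gives (i). For (ii), two consecutive rails that have arcs in $A$ are joined in $A$ by a wall arc or by a gate of a cut row, and every dangling node is the head of a gate in $A$. For (iii), a node that lies in both children belongs to the boundary of both.
\end{proof}

Let $z$ be a node of a tile $T$. The \emph{label} of $(T,z)$ lists $d_A(z,s)$ and $d_A(s,z)$ for all ancestors $A$ of $T$ and all $s\in S(A)$. It has size $O(h\log n)$. Labels determine distances.

\begin{lemma}\label{lem:hub}
Let $z$ and $z'$ be nodes of tiles $T$ and $T'$, with $d_G(z,z')<\infty$. There are a common ancestor $A$ of $T,T'$ and a node $s\in S(A)$ such that $d_G(z,z')=d_A(z,s)+d_A(s,z')$.
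\end{lemma}

\begin{proof}
Take a shortest path $\pi$ from $z$ to $z'$, and let $A$ be the deepest common ancestor of $T,T'$ that contains $\pi$. It suffices to show that $\pi$ meets $S(A)$. This is clear if $A$ is a tile. Otherwise, if $\pi$ avoids $S(A)$, then by Lemma~\ref{lem:pieces}(iii) it lies in one child, and neither $z$ nor $z'$ lies in the other. That child is then a common ancestor of $T,T'$, contradicting the choice of $A$.
\end{proof}

The next two subsections prove the following theorem.

\begin{theorem}\label{thm:ds}
Starting with all gates closed, and after $O(nh\log^2 n)$ preprocessing time, we can
\begin{itemize}
\item compute a label in $O(h\log^3 n)$ time;
\item open a gate, or undo the last opening not yet undone, in $O(h\log^4 n)$ time.
\end{itemize}
\end{theorem}

\subsection{Computing labels}\label{sec:labels}

Fix a balanced binary tree over the rails. Each inner node is an interval $J$ of rails, split into an earlier part $J_1$ and a later part $J_2$. For a piece $A$, the \emph{block} $(A,J)$ is the matrix of distances $d_A(a,b)$ whose rows are the nodes $a\in\bd A$ on rails of $J_1$ and whose columns are the nodes $b\in\bd A$ on rails of $J_2$. We ignore blocks without rows or without columns. Every pair $a,b\in\bd A$ with $a$ on an earlier rail than $b$ occurs in exactly one block. The blocks of $A$ have $O(h\log n)$ rows and columns in total.

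A horizontal line between $J_1$ and $J_2$ cuts the outline of the rectangle of $A$ into an upper and a lower curve. Order the rows along the upper curve and the columns along the lower curve, both starting from the left end.

\begin{lemma}\label{lem:monge}
Every block is a Monge matrix.
\end{lemma}

\begin{proof}
The entries are finite by Lemma~\ref{lem:pieces}(ii). For rows $a<a'$ and columns $b<b'$, the nodes $a,a',b',b$ appear in this cyclic order around the rectangle. By planarity, shortest paths in $A$ from $a$ to $b'$ and from $a'$ to $b$ share a node. Exchanging their parts after this node gives walks from $a$ to $b$ and from $a'$ to $b'$ of the same total length.
\end{proof}

The data structure maintains one invariant: \emph{the current value of any block entry can be read in $O(\log n)$ time}. We first show how to use it.

\begin{lemma}\label{lem:extend}
Let $A$ be a piece whose two children satisfy the invariant. Given $\lambda\colon S(A)\to\mathbb R\cup\{\infty\}$, we can compute $\min_{s\in S(A)}(\lambda(s)+d_A(s,t))$ for all $t\in S(A)$ in $O(h\log^2 n)$ time. The same holds with $d_A(t,s)$ in place of $d_A(s,t)$.
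\end{lemma}

\begin{proof}
We update $\lambda$ in place by a recursion over the tree of rails, skipping intervals that contain no node of $S(A)$.

For a single rail, we propagate $\lambda$ along the rail by one scan from the left and one from the right over its nodes in $S(A)$. If these nodes are dangling in $A$, we do nothing. For an interval $J$, we first recurse on $J_1$. Then, for each child $A'$ and each column $b$ of the block $(A',J)$, we set
\[ \lambda(b):=\min\Bigl\{\lambda(b),\ \min_{\text{row }a}\bigl(\lambda(a)+d_{A'}(a,b)\bigr)\Bigr\}. \]
After dropping the rows with $\lambda(a)=\infty$, this asks for the column minima of a Monge matrix, so Theorem~\ref{thm:smawk} applies. Finally we recurse on $J_2$. Altogether we read $O(h\log n)$ entries, which gives the time bound.

Every value we assign is an initial value plus the length of a walk in $A$, so no value becomes too small. Conversely, cut a shortest path between two nodes of $S(A)$ at all its nodes in $S(A)$. By Lemma~\ref{lem:pieces}(iii), each part lies in one child and joins two boundary nodes of that child. A part that stays on one rail is covered by the scans of that rail. Any other part leads to a later rail and is covered by a block. This block is processed after the values on the earlier rail are final, and before the later rail is scanned. By induction on the rails, all final values are correct.

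For $d_A(t,s)$ we process $J_2$ before $J_1$ and use row minima.
\end{proof}

To compute the label of $(T,z)$, let $T=A_0,A_1,\dots$ be the ancestors of $T$ in order. In $A_0$ we run Dijkstra's algorithm from $z$. For $j\ge1$, we apply Lemma~\ref{lem:extend} to $A_j$, with $\lambda(s):=d_{A_{j-1}}(z,s)$ on $\bd A_{j-1}$ and $\lambda:=\infty$ elsewhere. By Lemma~\ref{lem:pieces}(iii), a path in $A_j$ that starts at $z$ stays in $A_{j-1}$ up to its first node in $S(A_j)$, and this node lies in $\bd A_{j-1}$. So we obtain $d_{A_j}(z,s)$ for all $s\in S(A_j)$. The distances to $z$ are computed symmetrically. The total time is $O(h\log^3 n)$.

The preprocessing is similar. We go through the pieces bottom-up. For each piece $A$ and each $a\in\bd A$, we compute $d_A(a,\cdot)$ on $\bd A$ by Dijkstra's algorithm if $A$ is a tile, and by Lemma~\ref{lem:extend} otherwise. We store all initial block entries explicitly. This takes $O(n/h)\cdot O(h)\cdot O(h\log^2 n)=O(nh\log^2 n)$ time.

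\subsection{Opening a gate}\label{sec:open}

Suppose that we open a gate $(z,z')$ of a tile $T$. Only the ancestors of $T$ are affected. Fix an ancestor $A$, let $d$ denote distance in $A$ \emph{before} the change, and put
\[ \alpha(a):=d(a,z),\qquad \beta(b):=d(z',b)\qquad\text{for }a,b\in\bd A. \]
The new distance from $a$ to $b$ is $\min\{d(a,b),\alpha(a)+\beta(b)\}$. Call the entry $(a,b)$ \emph{improved} if $\alpha(a)+\beta(b)<d(a,b)$. The next lemma is the form of the interval property of~\cite{DPW22} that we need.

\begin{lemma}\label{lem:interval}
In every row of every block of $A$, the improved entries are consecutive.
\end{lemma}

\begin{proof}
Let $b_1<b_2<b_3$ be columns, and suppose that $(a,b_1)$ and $(a,b_3)$ are improved. With respect to the old weights, take shortest paths $\pi$ from $a$ to $b_2$, $\rho_1$ from $z'$ to $b_1$, and $\rho_3$ from $z'$ to $b_3$. The nodes $a,b_2$ separate $b_1$ from $b_3$ on the outline of the rectangle. So $\pi$ shares a node $t$ with $\rho_1\cup\rho_3$, say with $\rho_1$. Then
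\[ \alpha(a)+d(z',t)+d(t,b_1)=\alpha(a)+\beta(b_1)<d(a,b_1)\le d(a,t)+d(t,b_1). \]
Hence $\alpha(a)+d(z',t)<d(a,t)$, and
\[ \alpha(a)+\beta(b_2)\le\alpha(a)+d(z',t)+d(t,b_2)<d(a,t)+d(t,b_2)=d(a,b_2). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ds}]
It remains to maintain the invariant. For every row $a$ of every block we keep, besides its initial entries, a static balanced binary tree over the columns. A node of this tree may carry a \emph{tag}, which is a pointer to the arrays $(\alpha,\beta)$ of an earlier opening. To read the entry $(a,b)$, we take the minimum of its initial value and the values $\alpha(a)+\beta(b)$ of the tags on the path from the root to $b$. This takes $O(\log n)$ time.

To open $(z,z')$, we first compute the labels of $(T,z)$ and $(T,z')$. They contain the arrays $\alpha,\beta$ of all ancestors $A$ of $T$. We then treat each block of each ancestor as follows.
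\begin{enumerate}
\item Disregard the rows with $\alpha(a)=\infty$ and the columns with $\beta(b)=\infty$, which contain no improved entry. On the rest, the matrix $d(a,b)-\beta(b)$ is Monge. Use Theorem~\ref{thm:smawk} to find a maximizing column $b_a$ in every row $a$.
\item If $(a,b_a)$ is not improved, then no entry of row $a$ is. Otherwise, by Lemma~\ref{lem:interval}, two binary searches starting from $b_a$ find the interval of improved entries.
\item Once all intervals of the block are known, write the new tag on the $O(\log n)$ tree nodes that partition each interval, replacing any tags they carry.
\end{enumerate}
Finally we set the weight of the gate to $0$.

If an entry is not improved, no tag on its path changes. If it is improved, its path now carries the new tag, which gives the new distance, while every older value on the path is at least the old distance. So the invariant is restored.

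There are $O(\log n)$ ancestors, and the blocks of each have $O(h\log n)$ rows and columns. We read $O(\log n)$ entries per row or column, so the time is $O(h\log^4 n)$. Recording all memory changes on a stack lets us undo the opening within the same bound.
\end{proof}

\subsection{Wrapping up the proof of Theorem~\ref{thm:main}}\label{sec:wrap}

\mainthm*

\begin{proof}
For $y\in Y$, let $G_y$ be the ladder in which the gate at $x$ in row $i$ is open if and only if $(x,y)$ lies on a vertical edge of $P_i$. For a vertex $p$ of $P_i$, define the nodes $p^-:=(x(p),i-1)$ and $p^+:=(x(p),i)$. Fix a node $\sigma$ on rail $0$ and a node $\tau$ on rail $k$. Also fix for each node one tile containing it, so that we can speak of the label of a node.

The \emph{terminals} of $y$ are $\sigma$, $\tau$, and the nodes $p^-,p^+$ of all vertices $p$ with $y\in Y(p)$. By Observation~\ref{obs:lines} there are $O(n\log n)$ terminals over all $y\in Y$.

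\paragraph{Sweeping the lines}
We compute, for every $y\in Y$, the labels of its terminals in $G_y$. Build a segment tree whose leaves are the values in $Y$, and store each vertical edge at the $O(\log n)$ nodes that partition its $y$-range. Traverse this tree depth-first. On entering a node, open the gates of the edges stored there, unless they are already open. On leaving the node, undo these openings. At the leaf $y$ the ladder equals $G_y$, and we compute the required labels. There are $O(n\log n)$ operations, so by Theorem~\ref{thm:ds} the time is $O(nh\log^5 n)$.

\paragraph{The graph of legs}
We build a digraph $H$ whose nodes are a source, a sink, all polygon vertices, and \emph{hubs} $(y,s)$, where $y\in Y$ and $s$ occurs in the label of a terminal of $y$. The finite label entries in $G_y$ give the following arcs, where $p$ ranges over the vertices with $y\in Y(p)$:
\begin{center}
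\begin{tabular}{lll}
\toprule
label entry & arc & weight\\
\midrule
$d_A(p^+,s)$ & $p\to(y,s)$ & $|y(p)-y|+d_A(p^+,s)$\\
$d_A(s,p^-)$ & $(y,s)\to p$ & $d_A(s,p^-)+|y-y(p)|$\\
$d_A(\sigma,s)$ & $\text{source}\to(y,s)$ & $d_A(\sigma,s)$\\
$d_A(s,\tau)$ & $(y,s)\to\text{sink}$ & $d_A(s,\tau)$\\
\bottomrule
\end{tabular}
\end{center}
We repeat the entire construction with the two coordinates exchanged, using new hubs but the same source, sink and polygon vertices. The graph $H$ has $O(nh\log^2 n)$ arcs, all of non-negative weight.

\begin{claim*}
The distance from the source to the sink in $H$ is $\OPT$.
\end{claim*}

\begin{claimproof}
Take the tour of Lemma~\ref{lem:legs} and consecutive elements $i<j$ of $I\cup\{0,k+1\}$. By symmetry, assume that (H) holds. Suppose first that $i,j\in I$, and choose $y$ for $p_i,p_j$ by Observation~\ref{obs:lines}. For $i<l<j$, the vertical edge containing $p_l$ reaches both heights $y(p_i)$ and $y(p_j)$, hence also height $y$. So the gate at $x(p_l)$ in row $l$ is open in $G_y$, and
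\[ d_{G_y}(p_i^+,p_j^-)\le\sum_{l=i}^{j-1}|x(p_l)-x(p_{l+1})|. \]
By Lemma~\ref{lem:hub}, $H$ has a two-arc path from $p_i$ to $p_j$ of length $d_{G_y}(p_i^+,p_j^-)+|y(p_i)-y(p_j)|$. This is at most the length of the tour between $p_i$ and $p_j$. If $i=0$, we argue in the same way with $y:=y(p_j)$ and with $\sigma$ in place of $p_i^+$, using that movement on rail $0$ is free. The case $j=k+1$ is symmetric. Concatenating these paths shows that the distance is at most $\OPT$.

Conversely, a shortest path from the source to the sink alternates between hubs and other nodes, and its length is at most $\OPT<W$. Consider two of its arcs $p\to(y,s)\to q$, where $p$ is a vertex of $P_i$ and $q$ is a vertex of $P_j$. They correspond to a walk in $G_y$ from $p^+$ to $q^-$ that uses no arc of weight $W$. Hence $i<j$, and the walk passes an open gate in each of the rows $i+1,\dots,j-1$ in order. It uses only the rails $i,\dots,j-1$, on which weights are true distances. In the original plane, go vertically from $p$ to height $y$, copy the horizontal moves of the walk, and go vertically to $q$. This curve visits $P_{i+1},\dots,P_{j-1}$ in order, and its length is the weight of the two arcs. Pairs of arcs that start at the source or end at the sink are treated alike, omitting the moves on rails $0$ and $k$. Together the curves form a tour, so the distance is at least $\OPT$.
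\end{claimproof}

Dijkstra's algorithm finds a shortest path in $H$ in $O(nh\log^3 n)$ time. To output the tour, we recompute each walk by a search restricted to its rails. Different walks use disjoint ranges of rails, so this adds $O(n\log n)$ time.
\end{proof}

\section{Touring combs}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. For each pair $(a,b)$ we construct a one-dimensional touring instance that minimizes over $c$. These $N^2$ instances are so similar that they occur as cross-sections of combs with only $O(N^2)$ vertices. Assume $U\ge1$, and put
\[ K:=2U,\qquad Z:=10KN^2,\qquad M:=100NZ,\qquad \bar b:=N+1-b\ \text{ for }b\in[N]. \]

The first step is to lay out a weighted grid on a line. The \emph{board} is the set of integer pairs $(u,v)$ with $-N\le u\le N-1$, $1\le v\le 2N$ and $0\le u+v\le 2N$. Given $w\colon[N]^2\to\{0,\dots,U\}$, set $\psi(-b,N+c):=w(b,c)$ for $b,c\in[N]$, and $\psi:=0$ elsewhere. Define
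\[ \phi(u,v):=-Kuv-\psi(u,v),\qquad \xi(u,v):=(v-u)M-\phi(u,v). \]
Then $|\phi|\le Z$. We call $\xi(u,v)$ the \emph{position} of $(u,v)$, and $(v-u)M$ its \emph{nominal position}. For $0\le l\le 2N$, let $L_l(w)\subset\mathbb R$ be the set of positions of the pairs with $u+v=l$. The first and last of these sets do not depend on $w$. They consist of the points
\[ s_b:=\xi(-b,b)\quad(b\in[N])\qquad\text{and}\qquad t_c:=\xi(N-c,N+c)\quad(c\in[N]). \]
A \emph{lattice path} increases either $u$ or $v$ by one in each step. Its length is the total distance between consecutive positions.

\begin{lemma}\label{lem:board}
The shortest lattice path from $(-b,b)$ to $(N-c,N+c)$ has length
\[ \delta_w(b,c):=2NM-KN^2-2KNb+K(b-c)^2+2w(b,c). \]
\end{lemma}

\begin{proof}
A step that changes $\phi$ by $\theta$ has length $M+\theta$ if it increases $u$, and $M-\theta$ if it increases $v$. Suppose that a path takes a $u$-step and then a $v$-step from $(u,v)$. Swapping the two steps changes the length by
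\[ 2\bigl(\phi(u,v)+\phi(u+1,v+1)-\phi(u,v+1)-\phi(u+1,v)\bigr)\le 2(-K+2U)=0. \]
So it is optimal to take all $v$-steps first. This path has $2N$ steps and turns at $(-b,N+c)$. Its length telescopes to
\[ 2NM+\phi(-b,b)+\phi(N-c,N+c)-2\phi(-b,N+c)=\delta_w(b,c). \qedhere \]
\end{proof}

As in~\cite{AD16}, a second grid cancels the term in $bc$. For $a,b\in[N]$, let $\mathcal S_{ab}$ be the sequence of $4N+5$ subsets of the line
\[ E_1,\ \ L_0(w_2),\dots,L_{2N}(w_2),\ \ E_2,\ \ L_{2N}(0),\dots,L_0(0),\ \ E_3, \]
where
\[ E_1:=\bigcup_{j\in[N]}[s_j+\varepsilon_1(j),s_j+Z],\quad
   E_2:=\bigcup_{c\in[N]}[t_c+\varepsilon_2(c),t_c+Z],\quad
   E_3:=\bigcup_{j\in[N]}[s_j+\varepsilon_3(j),s_j+Z]. \]
The offsets are
\[ \varepsilon_1(b):=1+2w_3(a,b)+2Kb\bar b,\qquad
   \varepsilon_2(c):=1+w_1(a,c)+Kc\bar c,\qquad
   \varepsilon_3(\bar b):=1, \]
and all other values of $\varepsilon_1$ and $\varepsilon_3$ are $Z$. Every offset lies in $[1,Z]$. Put $\Lambda:=4NM-K(3N^2-1)+4$, and note that $\Lambda\le 4NM$.

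\begin{lemma}\label{lem:line}
The shortest tour of $\mathcal S_{ab}$ has length $\Lambda+2\min_c\bigl(w_1(a,c)+w_2(b,c)+w_3(a,b)\bigr)$.
\end{lemma}

\begin{proof}
The claimed value is at most $4NM+6U$, so we may discard longer tours. Give each point of $E_1,E_2,E_3$ the nominal position of the point $s_j$ or $t_c$ that defines its interval. Every point is then within $2Z$ of its nominal position. A tour has at most $8N$ steps, so its length is within $32NZ$ of its nominal length.

The parity of $v-u$ alternates between consecutive sets $L_l$. Hence each of the $4N$ steps between such sets has nominal length at least $M$. The total nominal length is a multiple of $M$. If it exceeds $4NM$, the tour has length at least $4NM+M-32NZ$ and is discarded. Otherwise the tour follows a lattice path from some $s_j$ to some $t_c$, visits the interval of $E_2$ at $t_c$, returns to $t_c$, and follows a reversed lattice path to some $s_{j'}$. It starts and ends in the intervals at $s_j$ and $s_{j'}$. By Lemma~\ref{lem:board}, the shortest such tour has length
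\[ \varepsilon_1(j)+\delta_{w_2}(j,c)+2\varepsilon_2(c)+\delta_0(j',c)+\varepsilon_3(j'). \]
If $j\ne b$ or $j'\ne\bar b$, this is at least $Z+4NM-6KN^2>4NM+6U$. For $j=b$ and $j'=\bar b$, the identity
\[ (b-c)^2+(\bar b-c)^2=(N+1)^2-2b\bar b-2c\bar c \]
shows that it equals $\Lambda+2(w_1(a,c)+w_2(b,c)+w_3(a,b))$.
\end{proof}

\lowerthm*

\begin{proof}
We begin with $q=N$. Put $\Gamma:=5NM$, which exceeds the optimum of every $\mathcal S_{ab}$. The \emph{lane} $(a,b)$ is the horizontal line at height $y_{ab}:=((a-1)N+b)\Gamma$. We build $k=4N+5$ combs that intersect this lane in the sequence $\mathcal S_{ab}$. A \emph{tooth} at $x$ is the segment $\{x\}\times[\Gamma,N^2\Gamma]$.
\begin{itemize}
\item The comb for a set $L_l(w_2)$ or $L_l(0)$ has a tooth at each point of that set.
\item The combs for $E_1$ and $E_3$ have teeth at all $s_j+Z$. On each lane $(a,b)$, we attach to each of the two combs the one non-degenerate interval required by $\mathcal S_{ab}$.
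\item The comb for $E_2$ has teeth at all $t_c+Z$. The offset $\varepsilon_2$ does not depend on $b$, so for each $a,c$ we attach the rectangle $[t_c+\varepsilon_2(c),t_c+Z]\times[y_{a1},y_{aN}]$.
\end{itemize}
In the odd-numbered combs, extend the teeth up to height $(N^2+1)\Gamma$ and join them there by a horizontal \emph{base}. In the even-numbered combs, extend them down to a base at height $0$.

The total complexity is $O(N^2)$. Each base is at distance at least $\Gamma$ from the neighboring combs in the sequence. Apart from their bases, consecutive combs have disjoint projections on the $x$-axis. So the sequence is step-disjoint.

\begin{claim*}
The shortest tour of the combs has length $\Lambda+2\mu$, where $\mu$ is the minimum triangle weight.
\end{claim*}

\begin{claimproof}
By Lemma~\ref{lem:line}, some lane contains a tour of this length, and no lane contains a shorter one. Now take any tour $p_1,\dots,p_k$ of length less than $\Gamma$. No $p_i$ lies on the base of its comb. The heights of the points span an interval of length less than $\Gamma$ that meets $[\Gamma,N^2\Gamma]$. This interval either contains exactly one lane, which we select, or lies between two consecutive lanes, of which we select either. Every tooth, attached interval or rectangle that reaches one of these heights also meets the selected lane. Projecting all $p_i$ vertically on that lane therefore gives a tour that is no longer.
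\end{claimproof}

For general $q$, duplicate indices until $q$ divides $N$, and split the input into $(N/q)^3$ instances of size $q$. Apply the construction to each of them, with $q$ in place of $N$. The numbers $\Lambda$ and $\Gamma$ are the same for all. Place the copies side by side at distance at least $\Gamma$, and give the $i$-th combs of all copies a common base. A tour of length less than $\Gamma$ avoids the bases and stays in one copy, so the optimum is again $\Lambda+2\mu$. There are $4q+5$ combs, of total complexity $O((N/q)^3q^2)=O(N^3/q)$.

Finally, replace each comb by its Minkowski sum with $[0,\eta]^2$, where $\eta:=1/(4k)$. The combs have integer coordinates, so this gives step-disjoint simple orthogonal polygons of the same asymptotic complexity. The optimum does not increase, and it decreases by at most $2\eta k=1/2$, so rounding up recovers $\Lambda+2\mu$. Scaling by $4k$ makes all coordinates integers.
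\end{proof}

\begin{thebibliography}{99}

\bibitem{AD16}
A.~Abboud and S.~Dahlgaard.
Popular conjectures as a barrier for dynamic planar graph algorithms.
In \emph{Proc.\ FOCS}, 2016. arXiv:1605.03797.

\bibitem{AKMSW87}
A.~Aggarwal, M.~M. Klawe, S.~Moran, P.~Shor, and R.~Wilber.
Geometric applications of a matrix-searching algorithm.
\emph{Algorithmica}, 2:195--208, 1987.

\bibitem{AV26}
J.~Alman and V.~Vassilevska Williams.
Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs.
arXiv:2610.06783, 2026.

\bibitem{CKKLOW26}
K.~Casel, S.~Kisfaludi-Bak, L.~Kleist, J.~S.~K. Lamme, E.~Oh, and Y.~Wang.
Touring a sequence of orthogonal polygons.
In \emph{Proc.\ ICALP}, LIPIcs 374, article 50, 2026. arXiv:2605.07882.

\bibitem{CK22}
P.~Charalampopoulos and A.~Karczmarz.
Single-source shortest paths and strong connectivity in dynamic planar graphs.
\emph{J.\ Comput.\ Syst.\ Sci.}, 124, 2022.

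\bibitem{CKV87}
K.~L. Clarkson, S.~Kapoor, and P.~M. Vaidya.
Rectilinear shortest paths through polygonal obstacles in $O(n(\log n)^2)$ time.
In \emph{Proc.\ SoCG}, pages 251--257, 1987.

\bibitem{DPW22}
D.~Das, M.~Probst Gutenberg, and C.~Wulff-Nilsen.
A near-optimal offline algorithm for dynamic all-pairs shortest paths in planar digraphs.
In \emph{Proc.\ SODA}, 2022. arXiv:2606.01809.

\bibitem{DELM03}
M.~Dror, A.~Efrat, A.~Lubiw, and J.~S.~B. Mitchell.
Touring a sequence of polygons.
In \emph{Proc.\ STOC}, 2003.

\bibitem{FR06}
J.~Fakcharoenphol and S.~Rao.
Planar graphs, negative weight edges, shortest paths, and near linear time.
\emph{J.\ Comput.\ Syst.\ Sci.}, 72(5), 2006.

\bibitem{FPS26}
N.~Fischer, A.~Polak, and J.~Schmidt.
Real-to-integer reduction for all-pairs shortest paths.
arXiv:2611.04847, 2026.

\bibitem{GPPR04}
C.~Gavoille, D.~Peleg, S.~P\'erennes, and R.~Raz.
Distance labeling in graphs.
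\emph{J.\ Algorithms}, 53(1), 2004.

\bibitem{SY26}
B.~Saha and C.~Ye.
Simple, faster $(\min,+)$ matrix multiplication and APSP.
arXiv:2610.20297, 2026.

\bibitem{VW18}
V.~Vassilevska Williams and R.~Williams.
Subcubic equivalences between path, matrix, and triangle problems.
\emph{J.\ ACM}, 65(5), 2018.

\end{thebibliography}

\end{document}
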